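\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}

\title{A linear Chv\'atal--Erd\H{o}s theorem for digraphs\\ and their cyclic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chv\'atal and Erd\H{o}s showed that a graph is Hamiltonian once its connectivity reaches its independence number. Is there a linear condition of this kind for directed graphs? We prove that, for an absolute constant $C$, a digraph is Hamiltonian whenever its strong connectivity is at least $C$ times the size of its largest acyclic vertex set. This confirms, up to a constant factor, a conjecture of Jackson and Ordaz from 1990. It also covers oriented graphs, about which the conjecture says nothing. We further show that under the same kind of assumption a random induced subdigraph is Hamiltonian, with a failure probability which is optimal up to the constant in the exponent.
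\end{abstract}

\section{Introduction}

Two classical theorems give sufficient conditions for a graph to contain a Hamilton cycle. Dirac's theorem asks for minimum degree at least half the number of vertices. The theorem of Chv\'atal and Erd\H{o}s \cite{CE} does not involve the number of vertices: it says that a graph $G$ on at least three vertices is Hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. A directed version of Dirac's theorem was found by Ghouila-Houri in 1960. Finding a directed version of the Chv\'atal--Erd\H{o}s theorem has turned out to be much harder; see the surveys \cite{JO, KO}.

For a digraph $D$, let $\kappa(D)$ be the largest $k$ for which $D$ is $k$-strong.\footnote{A digraph is \textit{$k$-strong} if it has more than $k$ vertices and stays strongly connected when fewer than $k$ vertices are deleted. Our digraphs have no loops or parallel edges, but they may have cycles of length two. Paths, walks and cycles are always directed.} There are three natural substitutes for the independence number. We write $\alpha_0(D)$, $\alpha_1(D)$ and $\alpha_2(D)$ for the largest size of a vertex set which spans no edge, no cycle, and no cycle of length two, respectively. Thus
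\[\alpha_0(D)\leq \alpha_1(D)\leq \alpha_2(D),\]
and all three equal $\alpha(G)$ if $D$ is obtained from a graph $G$ by replacing each edge with a $2$-cycle.

In 1987, Jackson \cite{J} proved that a digraph with $\alpha_2(D)\leq a$ is Hamiltonian if $\kappa(D)\geq 2^a(a+2)!$, and raised the possibility that a linear bound is enough. Jackson and Ordaz \cite{JO} then conjectured that $\kappa(D)\geq \alpha_2(D)+1$ forces a Hamilton cycle. K\"uhn and Osthus \cite{KO} pointed out that even a polynomial bound would be of interest. Such bounds were obtained only recently. Ai and Shi \cite{AS} showed that connectivity $O(a^2)$ suffices, and Li and Ning \cite{LN} reduced this to $O\big(a(\log a)^4/(\log\log a)^2\big)$.

These results need many $2$-cycles. If $D$ is an oriented graph, then $\alpha_2(D)=|V(D)|$ and they are vacuous, and it is noted in \cite{KO} that it is unclear whether oriented graphs admit a Chv\'atal--Erd\H{o}s theorem at all. Our main result gives a linear bound, and it does so for the smaller parameter $\alpha_1$, which is meaningful for oriented graphs too.

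\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every digraph $D$ with $\kappa(D)\geq C\alpha_1(D)$ is Hamiltonian. Moreover, $D$ has a Hamilton path from $u$ to $v$ for any two distinct vertices $u,v$.
\end{theorem}

Since $\alpha_1\leq \alpha_2$, this proves the Hamiltonicity conjecture of Jackson and Ordaz up to a constant factor. Theorem~\ref{thm:main} is tight up to the value of $C$. Indeed, replacing each edge of $K_{a-1,a}$ with a $2$-cycle gives a non-Hamiltonian digraph with $\kappa=a-1$ and $\alpha_1=a$.

Once a condition is known to imply Hamiltonicity, one can ask how robustly it does so. Call a vertex set \textit{cyclic} if it is the vertex set of a cycle. Erd\H{o}s and Faudree \cite{E} asked whether a positive proportion of the vertex subsets of an $(n+1)$-regular graph on $2n$ vertices must be cyclic. Dragani\'c, Keevash and M\"uyesser \cite{DKM} proved this, and Hunter, Liu, Milojevi\'c and Sudakov \cite{HLMS} solved the analogous problem for tournaments of large minimum semidegree. The latter paper, which was our starting point, proposes to test other theorems on spanning structures against vertex sampling. Our second result does this for Theorem~\ref{thm:main}. A vertex set is \textit{$p$-random} if it contains each vertex independently with probability $p$, and $D_p$ denotes the subdigraph of $D$ induced on such a set.

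\begin{theorem}\label{thm:robust}
There are absolute constants $C',c>0$ such that the following holds for all $p\in(0,1]$. If $D$ is a digraph with $p^2\kappa(D)\geq C'\alpha_1(D)$, then
\[\Pb[D_p\text{ is Hamiltonian}]\geq 1-e^{-cp^2\kappa(D)}.\]
\end{theorem}

Taking $p=1/2$, we see that if $\kappa(D)\geq 4C'\alpha_1(D)$, then all but an $e^{-c\kappa(D)/4}$ fraction of the vertex subsets are cyclic, however many vertices $D$ has. For undirected graphs, this case follows from the Chv\'atal--Erd\H{o}s theorem and a sampling theorem of Ai and Shi \cite{AS}.

We end the introduction with two examples. The first shows that the exponent in Theorem~\ref{thm:robust} has the right order for $p\leq 1/2$. Join two large complete digraphs by $K$ disjoint $2$-cycles. Then $\kappa=K$ and $\alpha_1=2$, and with probability $(1-p^2)^K$ none of these $2$-cycles lies in $D_p$.

The second shows that $\alpha_1$ cannot be replaced by $\alpha_0$ in Theorem~\ref{thm:robust}, even for tournaments. Take parts $V_1,\dots,V_\ell$ with $\ell\geq 3$, where $V_1,V_\ell$ induce $K$-strong tournaments and the other parts induce arbitrary tournaments on $K$ vertices. Add $K$ disjoint paths, each using one vertex from each of $V_1,\dots,V_\ell$ in this order. Direct all other edges between different parts from the larger index to the smaller one. This tournament is $K$-strong and has $\alpha_0=1$. But if $K$ and $p<1$ are fixed and $\ell\to\infty$, then with probability $1-o(1)$ there is an $i\in[\ell/3,2\ell/3]$ for which no edge from $V_i$ to $V_{i+1}$ survives. So, with probability $1-o(1)$, the sample is not even strongly connected.

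\section{Proof overview}\label{sec:overview}

In this section we state four lemmas and explain how they fit together. If $A,B$ are disjoint vertex sets of size $m$, an \textit{$A$--$B$ linkage} is a family of $m$ vertex-disjoint paths from $A$ to $B$. For a vertex set $J$, we write $N^+(J)$ and $N^-(J)$ for the sets of out-neighbours and in-neighbours of vertices of $J$. We make no attempt to optimize constants.

The first step is to split the digraph into a bounded number of parts, each of which can be used to build one linkage. Call $S\subseteq V(D)$ a \textit{core} if $D[S]$ is strongly connected and every vertex of $D$ has both an in-neighbour and an out-neighbour in $S$. Any superset of a core is a core. Call $R$ a \textit{$k$-reservoir} if $R\setminus Z$ is a core whenever $|Z|<k$. A $k$-reservoir $R$ has the following properties.
\begin{itemize}
\item[(R1)] Every vertex has at least $k$ out-neighbours in $R$, and $D[R']$ is $k$-strong for all $R'\supseteq R$.
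\item[(R2)] If $A,B$ are disjoint and $|A|=|B|\leq k$, then $D[R\cup A\cup B]$ contains an $A$--$B$ linkage.
\item[(R3)] If $|F|<k$, then $R\setminus F$ is a $(k-|F|)$-reservoir.
\end{itemize}
Here (R1) and (R3) are immediate, and (R2) follows from (R1) and Menger's theorem.

\begin{lemma}\label{lem:reservoir}
There is an absolute constant $C_1$ such that the following holds. Let $D$ be a $K$-strong digraph and let $p\in(0,1]$ satisfy $p^2K\geq C_1\alpha_1(D)$. Then a $p$-random vertex set is a $\lceil p^2K/1000\rceil$-reservoir with probability at least $1-e^{-p^2K/500}$.
\end{lemma}

The weakness of (R2) is that it does not tell us which vertex of $A$ is joined to which vertex of $B$. Li and Ning \cite{LN} overcome this by joining paths in logarithmically many rounds, which we cannot afford. Instead, we use the following structure.

An \textit{in-tree} is a rooted tree with all edges directed towards the root. Consider vertices $s_1,\dots,s_m$, called \textit{inputs}, and in-trees $T_1,\dots,T_m$ with roots $t_1,\dots,t_m$, all of them pairwise vertex-disjoint. Call a pair $(X,Y)$ of subsets of $[m]$ \textit{unjoined} if no $s_i$ with $i\in X$ has an out-neighbour in any $T_j$ with $j\in Y$. The inputs and the trees form a \textit{$b$-mixer of size $m$} if $8b\leq m\leq 10b$ and every unjoined pair satisfies
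\begin{equation}\label{eq:mixer}
\min\{|X|,|Y|\}<b\qquad\text{and}\qquad |X|+|Y|+\min\{|X|,|Y|\}\leq m.
\end{equation}
Thus, contracting the trees of a mixer produces a bipartite expander. The key point is that mixers appear already at linear out-degree.

\begin{lemma}\label{lem:mixer}
There is an absolute constant $C_2$ such that, for every integer $b\geq 1$, every digraph of minimum out-degree at least $C_2b$ contains a $b$-mixer.
\end{lemma}

We use two mixers. The first one allows us to cover an arbitrary leftover set by paths whose endpoints were fixed in advance. It plays a role similar to that of the robustly matchable templates of Montgomery \cite{M}.

\begin{lemma}\label{lem:cover}
Let $A,B,W$ be disjoint vertex sets in a digraph $D$, with $|A|=|B|=m$. Suppose that
\begin{itemize}
\item[(a)] every acyclic set $J\subseteq W$ satisfies $|N^-(J)\cap A|\geq 2|J|$ and $|N^+(J)\cap B|\geq 2|J|$, and
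\item[(b)] $D[W]$ contains a mixer of size $m$, and $D[A\cup W\cup B]$ contains a linkage from $A$ to its inputs and a linkage from its roots to $B$. These two linkages are vertex-disjoint and meet the mixer only in endpoints.
\end{itemize}
Then there is an $A$--$B$ linkage whose vertex set is exactly $A\cup W\cup B$.
\end{lemma}

Condition (a) will come from placing two maximum acyclic sets in each of $A$ and $B$. Together with a $B$--$A$ linkage, the paths given by Lemma~\ref{lem:cover} form disjoint cycles, and it remains to merge these cycles. A \textit{switch} consists of four distinct vertices $x,x',y,y'$ such that $xy,xy',x'y,x'y'$ are all edges. If a path uses $xy$ and a cycle disjoint from it uses $x'y'$, then exchanging these two edges for $xy',x'y$ inserts the cycle into the path. So we need a single path which passes through many switches, and the second mixer provides it.

\begin{lemma}\label{lem:path}
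Let $Q_1,\dots,Q_m$ be a linkage from the roots to the inputs of a $b$-mixer, which meets the mixer only in endpoints. Then some path contains at least $6b$ of the $Q_j$ as subpaths and uses only vertices of the mixer and of the linkage.
\end{lemma}

We prove Lemma~\ref{lem:reservoir} in Section~\ref{sec:random}, Lemma~\ref{lem:mixer} in Section~\ref{sec:finding}, and Lemmas~\ref{lem:cover} and~\ref{lem:path} in Section~\ref{sec:using}. Both theorems are deduced in Section~\ref{sec:completing}.

\section{Random subsets of highly connected digraphs}\label{sec:random}

We first show that a random set is very likely to be a core. The two-round exposure below follows the undirected argument of Ai and Shi \cite{AS}. In the first round we greedily reveal an acyclic set; a related procedure, for sets without $2$-cycles, appears in \cite{LN}.

\begin{claim}\label{claim:core}
Let $D$ be a $K$-strong digraph, let $a=\alpha_1(D)$ and let $q\in(0,1/4]$. If $q^2K/a$ exceeds a sufficiently large absolute constant, then a $2q$-random vertex set is a core with probability at least $1-e^{-q^2K/20}$.
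\end{claim}

\begin{proof}
Let $S_1,S_2$ be independent $q$-random sets. Their union is $(2q-q^2)$-random, so it suffices to find a core inside $S_1\cup S_2$ with the stated probability.

Start with $I=U=\varnothing$ and go through the vertices in a fixed order. If $I\cup\{v\}$ is not acyclic, skip the vertex $v$. Otherwise, test whether $v\in S_1$; add $v$ to $I$ if it is, and to $U$ if it is not. At the end, $I\subseteq S_1$ is acyclic, so $|I|\leq a$, and
\begin{equation}\label{eq:cycle}
\text{every $v\notin I\cup U$ lies on a cycle of $D[I\cup\{v\}]$.}
\end{equation}
Each test succeeds with probability $q$, whatever the earlier outcomes were. If $|U|>K/2$, then at least $\lceil K/2\rceil$ tests were made, and at most $a\leq qK/4$ of the first $\lceil K/2\rceil$ succeeded. By the Chernoff bound, this has probability at most $e^{-qK/16}$. From now on, fix an outcome of $S_1$ with $|U|\leq K/2$. Note that $I\neq\varnothing$, as otherwise $U=V(D)$. We will show that $S=I\cup(S_2\setminus U)$ is very likely to be a core.

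Consider a partition of $I$ into nonempty sets $I',I''$. We claim that, with probability at least $1-e^{-q^2K/2}$, there is a path from $I'$ to $I''$ in $D[S]$. We may assume that no edge goes from $I'$ to $I''$. Let $V'$ consist of $I'$ and of all vertices outside $I\cup U$ which have an in-neighbour in $I'$, and let $V''=V(D)\setminus(U\cup V')$. If $v\in V''\setminus I''$, then the cycle given by \eqref{eq:cycle} enters $v$ from $I''$. Following it backwards, we see that all its vertices other than $v$ lie in $I''$. Hence $v$ has an out-neighbour in $I''$.

Pick $x\in I'$ and $y\in I''$. By Menger's theorem there are $K$ internally disjoint paths from $x$ to $y$, and at least $K/2$ of them avoid $U$. Each of these contains an edge $vw$ with $v\in V'$ and $w\in V''$. If $\{v,w\}\setminus I\subseteq S_2$, then this edge extends to a path from $I'$ to $I''$ in $D[S]$. The sets $\{v,w\}\setminus I$ coming from different paths are disjoint. So the probability that none of them lies in $S_2$ is at most $(1-q^2)^{K/2}\leq e^{-q^2K/2}$, as claimed.

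There are at most $2^a$ ordered partitions of $I$. If the path exists for each of them, then $I$ lies in one strong component of $D[S]$, and so $D[S]$ is strongly connected by \eqref{eq:cycle}. Also by \eqref{eq:cycle}, each vertex outside $I\cup U$ has an in-neighbour and an out-neighbour in $S$. Each of the at most $K$ vertices of $I\cup U$ has at least $K/2$ in-neighbours and at least $K/2$ out-neighbours outside $U$. So it lacks an in-neighbour or an out-neighbour in $S$ with probability at most $2e^{-qK/2}$. The total failure probability is therefore at most
\[e^{-qK/16}+2^ae^{-q^2K/2}+2Ke^{-qK/2}\leq e^{-q^2K/20},\]
where we used that $q^2K/a$ is large, and hence that $K$ is large and $qK\geq\sqrt K$.
\end{proof}

To pass from cores to reservoirs we thin the random set. This device is used for undirected graphs in \cite{CGGHK} and \cite{CHS}.

\begin{proof}[Proof of Lemma~\ref{lem:reservoir}]
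Let $R$ be $p$-random and let $k=\lceil p^2K/1000\rceil$. Obtain $S$ by keeping each vertex of $R$ independently with probability $1/2$. If $R$ is not a $k$-reservoir, then $R\setminus Z$ is not a core for some $Z$ with $|Z|\leq k-1$. With conditional probability at least $2^{-(k-1)}$ the set $S$ avoids $Z$, and then $S$ is not a core either. Since $S$ is $p/2$-random, Claim~\ref{claim:core} with $q=p/4$ gives
\[\Pb[R\text{ is not a $k$-reservoir}]\leq 2^{k-1}e^{-p^2K/320}\leq e^{-p^2K/500}.\qedhere\]
\end{proof}

\section{Finding mixers}\label{sec:finding}

In this section we prove Lemma~\ref{lem:mixer}. The trees of the mixer will be unions of random walks. We need these walks to be spread out, so that two independent walks rarely meet. We also need their last vertices to have almost the same distribution, so that walks from different inputs can be coupled to end at a common root. The next claim achieves both. Its proof uses the $\ell_2$-duality between walks and vertex weights which underlies the notion of extremal length \cite{D}.

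\begin{claim}\label{claim:walks}
For every $\theta>0$ there is $L\geq 2$ such that the following holds. Let $D$ be a digraph of minimum out-degree at least $d\geq 1$. Then there are a set $S$ of at least $d/2$ vertices, a probability distribution $\nu$ on $V(D)$, and for each $v\in S$ a random walk $W_v$ (that is, a distribution on finite walks) starting at an out-neighbour of $v$, such that
\begin{itemize}
\item[(i)] $\sum_{x\in V(D)}\Pb[x\in W_v]^2\leq L/d$, and
\item[(ii)] the distribution of the last vertex of $W_v$ is within total variation distance $\theta$ of $\nu$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $\lambda\geq 2$ so large that $\eta=\sqrt2/\lambda$ satisfies $\eta+\sqrt{2\eta}\leq\theta$, and put $L=(\lambda+1)^2$. We work in the Euclidean space $\mathbb{R}^{V(D)}$, with standard basis $(e_x)$. For a walk $W=w_0w_1\dots w_\tau$, let $\chi(W)=e_{w_1}+\dots+e_{w_\tau}$. Let $\mathcal{P}_\tau(v)$ be the convex hull of the vectors $\chi(W)$ over all walks of length $\tau$ starting at $v$, and define
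\[\rho_\tau=\max_{v\in V(D)}\ \min_{h\in \mathcal{P}_\tau(v)}\|h\|.\]
We have $\rho_0=0$. Moreover $\rho_\tau\to\infty$, since the coordinates of any $h\in\mathcal{P}_\tau(v)$ sum to $\tau$. If $h_w\in\mathcal{P}_{\tau-1}(w)$ for each $w\in N^+(v)$, then the average of the vectors $e_w+h_w$ lies in $\mathcal{P}_\tau(v)$. By the triangle inequality, $\rho_\tau\leq d^{-1/2}+\rho_{\tau-1}$.

Let $\tau$ be minimal with $\rho_\tau\geq\lambda d^{-1/2}$, and write $\rho=\rho_\tau$. Then $\rho_{\tau-1}<\rho$ and $\rho^2\leq L/d$. Let $u$ attain the maximum in the definition of $\rho_\tau$, and let $g$ be the point of minimum norm in $\mathcal{P}_\tau(u)$. The vector $g$ is nonnegative and has norm $\rho$. By convexity,
\begin{equation}\label{eq:dual}
\langle g,h\rangle\geq\rho^2\quad\text{for all }h\in\mathcal{P}_\tau(u).
\end{equation}
Let $S$ be the set of $v\in N^+(u)$ with $g(v)\leq\rho\sqrt{2/d}$. Fewer than $d/2$ coordinates of $g$ exceed this value, so $|S|\geq d/2$. Define $\nu(x)=g(x)^2/\rho^2$.

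Fix $v\in S$. Since $d^{-1/2}\leq\rho/\lambda$, we have $g(v)\leq\eta\rho^2$. If $W$ is a walk of length $\tau-1$ starting at $v$, then $e_v+\chi(W)\in\mathcal{P}_\tau(u)$, and \eqref{eq:dual} gives
\begin{equation}\label{eq:long}
\langle g,\chi(W)\rangle\geq(1-\eta)\rho^2>0.
\end{equation}
Choose $g_v\in\mathcal{P}_{\tau-1}(v)$ with $\|g_v\|\leq\rho$. Averaging \eqref{eq:long} gives $\langle g,g_v\rangle\geq(1-\eta)\rho^2$, and hence
\[\|g_v-g\|^2\leq 2\rho^2-2(1-\eta)\rho^2=2\eta\rho^2.\]

Now sample a walk $W=vw_1\dots w_{\tau-1}$ from a distribution with $\Eb[\chi(W)]=g_v$. Then pick $j\in[\tau-1]$ with probability $g(w_j)/\langle g,\chi(W)\rangle$, and let $W_v=w_1\dots w_j$. We have $\Pb[x\in W_v]\leq g_v(x)$, which proves (i). Let $\nu_v$ be the distribution of $w_j$. By \eqref{eq:long}, $(1-\eta)\nu_v(x)\leq g(x)g_v(x)/\rho^2$ for every $x$. So, by the Cauchy--Schwarz inequality, the total variation distance between $\nu_v$ and $\nu$ is
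\[\sum_x\max\{\nu_v(x)-\nu(x),0\}\leq\eta+\frac1{\rho^2}\sum_x g(x)\,|g_v(x)-g(x)|\leq\eta+\frac{\|g_v-g\|}{\rho}\leq\eta+\sqrt{2\eta}\leq\theta.\qedhere\]
\end{proof}

We now use these walks to embed most of a sparse random graph, and then pass to an expanding subgraph by a standard cleaning argument.

\begin{proof}[Proof of Lemma~\ref{lem:mixer}]
Let $M=10b$. There is a graph $\Gamma$ on $[M]$ with at most $150M$ edges in which any two disjoint sets of size $b$ are joined by an edge. Indeed, choose $150M$ ordered pairs independently and uniformly, and discard the loops. Two given sets are not joined with probability at most $(1-1/100)^{150M}<4^{-M}$, so a union bound applies. Let $H$ be the set of ordered pairs $(i,j)$ with $i=j$ or $ij\in E(\Gamma)$. Then $M\leq|H|\leq 301M$.

Let $\theta=10^{-4}$, and let $L$ be given by Claim~\ref{claim:walks}. Choose $C_2$ so large that $d=C_2b$ satisfies $4|H|L/d\leq\theta$, and take $S$, $\nu$ and the walks $W_v$ from the claim. By (ii), for each $v\in S$ we can fix a coupling of $W_v$ with a vertex $t$ of distribution $\nu$, such that $W_v$ ends at $t$ with probability at least $1-\theta$.

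Choose $s_1,\dots,s_M$ uniformly from $S$ and $t_1,\dots,t_M$ according to $\nu$, all independently. Given these choices, independently for each $(i,j)\in H$, sample a walk $W_{ij}$ from the coupling for $v=s_i$, conditioned on $t=t_j$. If we condition only on $s_1,\dots,s_M$, then $W_{ij}$ has the distribution of $W_{s_i}$, and the walks $W_{ij},W_{i'j'}$ are independent whenever $j\neq j'$.

Call $(i,j)\in H$ \textit{bad} if one of the following events occurs.
\begin{itemize}
\item The walk $W_{ij}$ does not end at $t_j$, or $t_j=s_i$. This has probability at most $\theta+2/d$.
\item The walk $W_{ij}$ meets some $W_{i'j'}$ with $j'\neq j$. By independence, (i) and the Cauchy--Schwarz inequality, this has probability at most $|H|L/d$.
\item For some $i'\neq i$, the vertex $s_{i'}$ equals $s_i$ or lies on $W_{ij}$. The vertex $s_{i'}$ is independent of $(s_i,W_{ij})$. So, by (i) and the Cauchy--Schwarz inequality, it lies on $W_{ij}$ with probability at most $\sqrt{L/(d|S|)}\leq L/d$. Thus this event has probability at most $M(2+L)/d$.
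\end{itemize}
Each pair is therefore bad with probability at most $\theta+4|H|L/d\leq2\theta$. Fix an outcome with at most $2\theta|H|<b$ bad pairs. Let $V_1$ be the set of $i\in[M]$ for which no pair $(i,j)$ is bad. Then $|V_1|\geq 9b$, and the vertices $s_i$ with $i\in V_1$ are distinct.

For $(i,j)\in H$ with $i,j\in V_1$, let $W'_{ij}$ be the part of $W_{ij}$ after its last visit to $s_i$, or all of $W_{ij}$ if there is no such visit. This walk starts at an out-neighbour of $s_i$, ends at $t_j$, and avoids $s_1,\dots,s_M$. For $j\in V_1$, let $U_j$ be the union of the walks $W'_{ij}$; it is nonempty since $(j,j)\in H$. Every vertex of $U_j$ can reach $t_j$ inside $U_j$, so $U_j$ has a spanning in-tree $T_j$ rooted at $t_j$. These trees are pairwise disjoint and avoid $s_1,\dots,s_M$. Moreover, $s_i$ has an out-neighbour in $T_j$ whenever $(i,j)\in H$ and $i,j\in V_1$.

It remains to clean $\Gamma[V_1]$. For $E\subseteq V_1$, let $N(E)$ be the set of vertices of $V_1\setminus E$ with a $\Gamma$-neighbour in $E$. Take a largest, possibly empty, set $E\subseteq V_1$ with $|E|\leq2b$ and $|N(E)|\leq|E|$. At least $5b$ vertices of $V_1$ lie outside $E\cup N(E)$, so $|E|<b$ by the choice of $\Gamma$. Put $V_2=V_1\setminus E$ and $m=|V_2|$, so that $8b\leq m\leq10b$.

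We claim that the inputs and trees indexed by $V_2$ form a $b$-mixer. Let $(X,Y)$ be an unjoined pair of subsets of $V_2$. Then $X$ and $Y$ are disjoint, and $\Gamma$ has no edge between them. These two facts are symmetric in $X$ and $Y$, so we may assume that $|X|\leq|Y|$. The choice of $\Gamma$ gives $|X|<b$. Moreover $|N(X)\cap V_2|\geq|X|$, as otherwise $E\cup X$ would contradict the maximality of $E$. The sets $X$, $Y$ and $N(X)\cap V_2$ are disjoint, so $2|X|+|Y|\leq m$. This proves \eqref{eq:mixer}.
\end{proof}

\section{Using mixers}\label{sec:using}

To prove Lemma~\ref{lem:cover}, we encode the linkage as a perfect matching, as in Fulkerson's proof of Dilworth's theorem \cite{F}. We use only edges which go forward in a fixed ordering. This prevents the matching from creating cycles, and it ensures that any obstruction to Hall's condition involves an acyclic set, to which (a) applies.

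\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Write $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$, so that the linkages in (b) join $a_i$ to the input $s_i$ and the root $t_j$ to $b_j$. Order $A\cup W\cup B$ in the following blocks: the set $A$, the interior of the first linkage, the inputs, the trees, the interior of the second linkage, the rest of $W$, and the set $B$. Within the blocks, choose the order so that all edges of the linkages and of the trees go forward. Let $D'$ consist of all edges of $D[A\cup W\cup B]$ which go forward.

Consider the bipartite graph whose parts are a copy of $A\cup W$ and a copy of $W\cup B$, in which $x$ is joined to $y$ if $xy\in E(D')$. A perfect matching corresponds to a subdigraph of $D'$ with exactly one edge leaving each vertex of $A\cup W$ and exactly one edge entering each vertex of $W\cup B$, and with no edge entering $A$ or leaving $B$. As $D'$ is acyclic, this is the linkage we want.

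By Hall's theorem, it suffices to show that $|X|+|Y|\leq m+|W|$ whenever $X\subseteq A\cup W$ and $Y\subseteq W\cup B$ are such that no edge of $D'$ goes from $X$ to $Y$. Put
\[J=X\cap Y,\qquad Z=W\setminus(X\cup Y),\qquad x=|X\cap A|,\qquad y=|Y\cap B|.\]
Since $|X|+|Y|=x+y+|W|+|J|-|Z|$, our goal is to prove that
\begin{equation}\label{eq:goal}
|Z|\geq x+y-m+|J|.
\end{equation}

The set $J\subseteq W$ spans no forward edge, so it is acyclic in $D$. All edges from $A$ to $W$ and from $W$ to $B$ go forward. Hence $N^-(J)\cap A$ is disjoint from $X$, and $N^+(J)\cap B$ is disjoint from $Y$. By (a),
\begin{equation}\label{eq:xy}
\max\{x,y\}\leq m-2|J|.
\end{equation}

Now consider the bipartite graph between $\{i:a_i\in X\}$ and $\{j:b_j\in Y\}$ in which $i$ is joined to $j$ if $s_i$ has an out-neighbour in $T_j$. Let $\mu$ be the size of its largest matching. By K\"onig's theorem it has a vertex cover of size $\mu$. The vertices outside this cover form an unjoined pair $(X',Y')$ with $|X'|\leq x$, $|Y'|\leq y$ and $|X'|+|Y'|=x+y-\mu$. By \eqref{eq:mixer} and \eqref{eq:xy},
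\[2(|X'|+|Y'|)=\big(|X'|+|Y'|+\min\{|X'|,|Y'|\}\big)+\max\{|X'|,|Y'|\}\leq 2m-2|J|.\]
Therefore $\mu\geq x+y-m+|J|$.

Each edge $ij$ of the matching gives a path in $D'$ from $a_i$ to $b_j$, through $s_i$ and $T_j$, and these $\mu$ paths are disjoint. On such a path, consider the first vertex outside $X$. It is not in $Y$, since its predecessor is in $X$. In particular it is neither $a_i$ nor $b_j$, so it lies in $W$, and hence in $Z$. Thus $|Z|\geq\mu$, which proves \eqref{eq:goal}.
\end{proof}

Lemma~\ref{lem:path} follows from the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Relabel the paths so that $Q_j$ goes from $t_j$ to $s_{\pi(j)}$, where $\pi$ is a permutation of $[m]$. Define a digraph $\Lambda$ on $[m]$, with an edge from $j$ to $j'\neq j$ if $s_{\pi(j)}$ has an out-neighbour in $T_{j'}$. A path $j_1\dots j_r$ in $\Lambda$ gives a path in the original digraph which traverses $Q_{j_1},\dots,Q_{j_r}$, moving from each of them to the next through the corresponding tree.

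Run a depth-first search on $\Lambda$. Let $X$ be the set of finished vertices and let $Y$ be the set of unvisited vertices. At all times, no edge goes from $X$ to $Y$, and the remaining vertices form a path. Each step decreases $|Y|-|X|$ by one, so at some moment $|X|=|Y|$. The pair $(\pi(X),Y)$ is unjoined, so at this moment $|X|=|Y|<b$ by \eqref{eq:mixer}. The path then has more than $m-2b\geq6b$ vertices.
\end{proof}

\section{Completing the proof}\label{sec:completing}

We need two more simple facts. The first supplies switches, and the second supplies condition (a) of Lemma~\ref{lem:cover}.

\begin{claim}\label{claim:switch}
Every digraph $D$ with $\alpha_1(D)\leq a$ and minimum out-degree at least $3a+1$ contains a switch.
\end{claim}

\begin{proof}
Let $D$ have $n$ vertices and average out-degree $d$. The underlying graph has average degree at most $2d$ and independence number at most $a$, so $n\leq a(2d+1)\leq 3ad$ by Tur\'an's theorem. If there is no switch, then any two vertices have at most one common in-neighbour. Hence $\sum_v d^+(v)(d^+(v)-1)\leq n(n-1)$. By convexity $d(d-1)<n\leq3ad$, contradicting $d\geq3a+1$.
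\end{proof}

\begin{claim}\label{claim:exchange}
Let $I$ be a maximum acyclic set in a digraph, and let $J$ be an acyclic set disjoint from $I$. Then $|N^-(J)\cap I|\geq|J|$ and $|N^+(J)\cap I|\geq|J|$.
\end{claim}

\begin{proof}
No edge goes from $I\setminus N^-(J)$ to $J$. So the union of these two sets is acyclic, and it has at most $|I|$ vertices. This gives the first inequality, and the second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=\alpha_1(D)$ and $K=\kappa(D)\geq Ca$, where $C$ is large in terms of $C_1$ and $C_2$. We find a Hamilton path from $u$ to $v$. Applying this to an edge $vu$ gives a Hamilton cycle.

\medskip\noindent\textbf{Reserving vertices.}
For $j=1,\dots,4$, let $I_j$ be a maximum acyclic set in the digraph obtained from $D$ by deleting $u$, $v$ and $I_1,\dots,I_{j-1}$. Choose disjoint sets $A^*\supseteq I_1\cup I_2$ and $B^*\supseteq I_3\cup I_4$, each of size $10a$ and avoiding $u,v$. Since $D$ has minimum out-degree at least $K$, we can apply Claim~\ref{claim:switch} repeatedly to find $20a$ disjoint switches $(x_i,x_i',y_i,y_i')$ avoiding $A^*\cup B^*\cup\{u,v\}$. Let $F$ consist of $u,v$, the sets $A^*,B^*$ and the vertices of the switches. Then $|F|\leq102a$.

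Colour the vertices of $D$ independently and uniformly with ten colours. By Lemma~\ref{lem:reservoir} with $p=1/10$, all colour classes are $\lceil K/10^5\rceil$-reservoirs with positive probability. Removing $F$ from them and using (R3), we obtain disjoint $k$-reservoirs $R_1,\dots,R_{10}$ which avoid $F$, where $k\geq\max\{2C_2,20\}\,a$. We will use each reservoir only once, which keeps the objects built below disjoint except at their intended common endpoints.

\medskip\noindent\textbf{A path through many switches.}
By (R1) and Lemma~\ref{lem:mixer}, $D[R_1]$ contains a $2a$-mixer, of some size $m'\leq20a$. Using (R2), link its roots to $\{x_1,\dots,x_{m'}\}$ through $R_2$, and link $\{y_1,\dots,y_{m'}\}$ to its inputs through $R_3$. Together with the edges $x_iy_i$, this is a linkage from the roots to the inputs. By Lemma~\ref{lem:path}, some path on these vertices contains at least $12a$ of the edges $x_iy_i$. Join $u$ to its first vertex through $R_4$, and join its last vertex to $v$ through $R_5$. After relabelling the switches, we have a path $P$ from $u$ to $v$ which contains $x_iy_i$ for all $i\leq12a$. This path avoids $A^*\cup B^*$, all vertices $x_i',y_i'$, and $R_6,\dots,R_{10}$.

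\medskip\noindent\textbf{Covering the other vertices by cycles.}
Take an $a$-mixer in $D[R_6]$, and let $m\in[8a,10a]$ be its size. Choose sets $A,B$ of size $m$ with $I_1\cup I_2\subseteq A\subseteq A^*$ and $I_3\cup I_4\subseteq B\subseteq B^*$. Link $A$ to the inputs of this mixer through $R_7$, and link its roots to $B$ through $R_8$. Next, link $B$ to $\{x_1',\dots,x_m'\}$ through $R_9$, and link $\{y_1',\dots,y_m'\}$ to $A$ through $R_{10}$. The last two linkages and the edges $x_i'y_i'$ form a $B$--$A$ linkage $\mathcal{Q}$, each path of which contains one of these edges.

Let $W$ be the set of all vertices lying neither on $P$ nor on a path of $\mathcal{Q}$. Then $W$ is disjoint from $A\cup B$ and contains $R_6\cup R_7\cup R_8$, so condition (b) of Lemma~\ref{lem:cover} holds. Any acyclic set $J\subseteq W$ avoids $u,v$ and $I_1,\dots,I_4$. So Claim~\ref{claim:exchange} applies to $J$ and each $I_j$, in the digraph in which $I_j$ was chosen, and this gives condition (a). Hence there is an $A$--$B$ linkage with vertex set $A\cup W\cup B$. Its union with $\mathcal{Q}$ is a family of disjoint cycles with vertex set $V(D)\setminus V(P)$.

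\medskip\noindent\textbf{Merging.}
Each of these cycles contains a path of $\mathcal{Q}$, and hence an edge $x_i'y_i'$ with $i\leq m$. Choose one such edge on each cycle. Since $m\leq12a$, the corresponding edges $x_iy_i$ lie on $P$. For each chosen $i$, replace $x_iy_i$ and $x_i'y_i'$ by $x_iy_i'$ and $x_i'y_i$. This inserts all the cycles into $P$, and gives a Hamilton path from $u$ to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $C'=\max\{C_1,1000C\}$, $c=1/500$ and $K=\kappa(D)$. By Lemma~\ref{lem:reservoir} and (R1), with probability at least $1-e^{-cp^2K}$ we have
\[\kappa(D_p)\geq p^2K/1000\geq C\alpha_1(D)\geq C\alpha_1(D_p).\]
In that case, $D_p$ is Hamiltonian by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Our constant $C$ is very large, and we do not prove the exact bound $\alpha_2(D)+1$ conjectured by Jackson and Ordaz. A natural next step would be to show that connectivity $(1+o(1))\alpha_2(D)$ suffices, and to decide whether the same holds for $\alpha_1$. In the spirit of Erd\H{o}s and Faudree, one can also ask how far $\kappa(D)$ must exceed $\alpha_1(D)$ before a positive proportion of all vertex subsets are cyclic.

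It would also be interesting to know whether Theorem~\ref{thm:main} remains true, with a linear bound, when $\alpha_1$ is replaced by $\alpha_0$. Lemma~\ref{lem:mixer} and Claim~\ref{claim:switch} are available in that setting. However, the tournament from the introduction shows that Lemma~\ref{lem:reservoir} is not, so a proof would have to construct its linkages differently.

\end{document}
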